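\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Energy scaling for an axially compressed cylinder\\ on a neutral mandrel}
\author{Claude}
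\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a thin elastic cylinder of thickness $h$ which is shortened by a fraction $\lambda$ while it surrounds a rigid core of its own radius. The known upper and lower bounds for its energy differ by powers of $h$ and $\lambda$ [Tobasco, CPAM 2018]. We prove that in the von K\'arm\'an--Donnell model the minimal energy is $\min\{\lambda^2,h\lambda\}$ up to a logarithmic factor, and that a logarithmic factor does occur. Both bounds use quadratic variables, in which the length constraint is linear. The lower bound follows from a truncated determinant inequality. For the upper bound we distribute the quadratic variable hierarchically and realize it by smoothed Yoshimura patterns. Finally we extend the lower bound to a geometrically nonlinear model.
\end{abstract}

\section{Introduction}

This paper concerns the least elastic energy of a thin cylindrical shell which is compressed along its axis and is not allowed to buckle inward.

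Motivated by experiments on cylinders compressed around a rigid core, or mandrel \cite{SeSt}, Tobasco \cite{To18} studied the energy
\begin{equation}\label{eq:proto}
\int \Big|e(u)+\tfrac12\nabla w\otimes\nabla w+w\,e_1\otimes e_1-\lambda\, e_2\otimes e_2\Big|^2+h^2|\nabla^2w|^2\,dx .
\end{equation}
Here $e_1$ is the hoop direction, $e_2$ is the axial direction, $u$ is the tangential displacement and $w$ is the outward one. The mandrel is an obstacle for $w$. When the mandrel is wider than the cylinder, \cite{To18} identifies the scaling law of the minimal energy, and axisymmetric patterns achieve it.

The \emph{neutral} case, in which the two radii agree and the obstacle reads $w\ge0$, was left open. If slopes are bounded by a constant $m$, the minimal energy $\cE$ was shown in \cite{To18} to satisfy
\begin{equation}\label{eq:known}
c_m\min\Big\{\lambda^2,\ \max\big\{h\lambda^{3/2},(h\lambda)^{12/11}\big\}\Big\}\le \cE\le C\min\{\lambda^2,h\lambda\}.
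\end{equation}
Without a slope bound the term $h\lambda^{3/2}$ is absent. The two sides agree for $\lambda\lesssim h^{6/5}$, where the unbuckled state has the optimal scaling. In the buckled regime they differ by powers. For instance, at $\lambda=h^{1/2}$ they are $h^{18/11}$ and $h^{3/2}$. It is also shown in \cite{To18} that the exponent $12/11$ is attained if the shear strain is dropped from the energy, so that an improvement has to use the shear. We are not aware of any later improvement of \eqref{eq:known}.

Our goal is to decide which powers are correct. For fixed $m$ and every $\gamma<1/4$ we prove
\begin{equation}\label{eq:new}
c_m\min\Big\{\lambda^2,\frac{h\lambda}{|\log\lambda|^{1/2}}\Big\}\le\cE\le C_\gamma\min\Big\{\lambda^2,\frac{h\lambda}{|\log\lambda|^{\gamma}}\Big\}.
\end{equation}
Thus the upper bound in \eqref{eq:known} has the right exponents, but it is not the scaling law: non-axisymmetric patterns beat it by an unbounded factor. We do not determine the exact power of the logarithm.

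\medskip
Scaling laws have been a standard tool in energy-driven pattern formation since the work of Kohn and M\"uller \cite{KoMu}. For thin sheets they are best understood when tension fixes the direction of the wrinkles, as in a stretched annulus \cite{BeKo14}, a hanging drape \cite{BeKo17} or a disk on a sphere \cite{BeKo17b}. Less is known when no tension is present, as in crumpling \cite{CoMa}. The neutral mandrel is of the second kind. A cylinder without a core can shorten almost isometrically through the diamond pattern of Yoshimura \cite{Yo}; see \cite{HLP} for its use as a test function. That pattern moves inward on average, so the core excludes it.

A related idea is due to Bella and Marziani \cite{BM}, who build on \cite{Be15}; see also \cite{Ma}. To analyze the transition from a flat to a wrinkled region, they take the \emph{squares} of the wrinkle amplitudes as unknowns. The length constraint then becomes linear, and the lower bound follows from convexity. For the upper bound they mollify the quadratic variables, take square roots, and obtain the in-plane displacement by integration. We use these steps in the last part of our construction for the upper bound in \eqref{eq:new}.

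\medskip
The amplitudes in \cite{BM} are Fourier coefficients. Our lower bound uses a different quadratic variable, defined in physical space:
\[
M:=\tfrac12\nabla w\otimes\nabla w+w\,e_1\otimes e_1 .
\]
The strain is affine in $(u,M)$, and the obstacle places $M$ in the convex cone of nonnegative matrices. Moreover $\det M=\frac12w\,w_{,2}^2$ measures the height at which axial length is stored. If the strain vanished, the average of $\det M$ could be estimated by the Monge--Amp\`ere argument of Serre \cite{Se}; see \cite{GRS} for related estimates. An error in $L^2$ spoils this argument. We recover it for a truncated determinant (Lemma~\ref{lem:det}), and the sum over the truncation levels produces the logarithm.

The upper bound consists of three steps.
\begin{enumerate}
\item We smooth the Yoshimura pattern so that it stores exactly the same length on every axial line (Lemma~\ref{lem:cell}). After being lifted off the core, it needs some spare length in the hoop direction.
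\item We supply this length cheaply by a hierarchical distribution of the quadratic variable (Lemma~\ref{lem:design}). This is a staircase laminate in the spirit of \cite{Fa,CFM}.
\item We mollify, take square roots (Lemma~\ref{lem:roots}), and construct the in-plane displacement.
\end{enumerate}

Section~\ref{sec:setting} contains the model and the main theorem, and Section~\ref{sec:prelim} collects some tools. The lower bound is proved in Section~\ref{sec:lb} and the upper bound in Section~\ref{sec:ub}. In Section~\ref{sec:nl} we treat the geometrically nonlinear model.

\section{Setting of the problem and main results}\label{sec:setting}

\noindent\textbf{Notation.}
\begin{enumerate}[label=$(\alph*)$]
\item $\T:=(\R/2\pi\Z)\times(\R/\Z)$ is the reference cylinder with periodic ends, and $\T^2:=\R^2/\Z^2$;
\item $\av f$ is the average of a periodic function $f$, and $\av f_2$ is its average in the second variable only;
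\item $f_{,i}$ is a partial derivative, $e(u):=\frac12(\nabla u+\nabla u^T)$, and $\one_G$ is the indicator function of $G$;
\item for a symmetric $2\times2$ matrix $A$, $\Lambda_-(A)\le\Lambda_+(A)$ are its eigenvalues, $|A|$ is its Frobenius norm and $\cof A$ is its cofactor matrix;
\item $c$ and $C$ are positive absolute constants which may change from line to line; $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. A subscript indicates further dependence.
\end{enumerate}

\noindent\textbf{The Model.}
We use the von K\'arm\'an--Donnell model of \cite{To18}, with the energy divided by the area. Let $h,\lambda\in(0,\frac12]$ and $m\in[2,\infty]$. The tangential displacement is written as $u-\lambda x_2e_2$ with $u$ periodic. A pair $(u,w)\in H^1(\T;\R^2)\times H^2(\T)$ is \emph{admissible} if $w\ge0$ and all first partial derivatives of $w$ and of the components of $u-\lambda x_2e_2$ are bounded by $m$. We set
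\begin{equation}\label{eq:strain}
M:=\tfrac12\nabla w\otimes\nabla w+w\,e_1\otimes e_1,\qquad \eps:=e(u)+M-\lambda\,e_2\otimes e_2,
\end{equation}
and
\[
E_h(u,w):=\av{|\eps|^2+h^2|\nabla^2w|^2},\qquad \cE(h,\lambda,m):=\inf\{E_h(u,w):(u,w)\text{ admissible}\}.
\]

Before stating the result, we explain where $h\lambda$ comes from. Axisymmetric wrinkles of wavelength $\ell$ which store the length $\lambda$ have height $\sqrt\lambda\,\ell$. Their hoop strain costs $\lambda\ell^2$ and their bending costs $h^2\lambda\ell^{-2}$. The best choice $\ell=h^{1/2}$ gives $h\lambda$. The question is whether the hoop strain can be avoided by letting the pattern depend on $x_1$.

\begin{theorem}[Energy scaling]\label{thm:main}
Let $h,\lambda\in(0,\frac12]$, $m\in[2,\infty]$, and put $L:=\log\min\{m^2/\lambda,\,1/h\}$.
\begin{itemize}
\item[$a)$] $($Lower bound$)$. There holds
\[
\cE(h,\lambda,m)\gtrsim\min\big\{\lambda^2,\ h\lambda L^{-1/2}\big\}.
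\]
\item[$b)$] $($Upper bound$)$. For every $\gamma\in(0,\frac14)$ there holds
\[
\cE(h,\lambda,m)\lesssim_\gamma\min\big\{\lambda^2,\ h\lambda|\log\lambda|^{-\gamma}\big\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=$(\roman*)$]
\item With or without a slope bound, $\cE$ lies within a factor $C|\log h|^{1/2}$ of $\min\{\lambda^2,h\lambda\}$.
\item The unbuckled state $(u,w)=(0,0)$ has the optimal scaling for $\lambda\le h|\log h|^{-1/2}$. It does not have it for $\lambda\gg h|\log h|^{-\gamma}$.
\item If $u$ and $w$ depend only on $x_2$, then $\eps_{11}=w$. Hence
\[
E_h(u,w)\ge 2h\av{w_{,2}^2}+\big(\tfrac12\av{w_{,2}^2}-\lambda\big)^2\gtrsim\min\{\lambda^2,h\lambda\}.
\]
So for $h\le\lambda\to0$ axisymmetric patterns do not have the optimal scaling, in contrast with the case of a wider mandrel.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

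For nonnegative symmetric $2\times2$ matrices $A,B$ we have
\begin{equation}\label{eq:matrix}
A:B\ge2\sqrt{\det A\det B},\qquad A:B\ge\Lambda_+(A)\Lambda_-(B).
\end{equation}
We also have $\det(A+B)=\det A+\cof A:B+\det B$.

\begin{definition}[Truncated determinant]
For $t>0$ and $A\ge0$ let
\[
D_t(A):=\min\{\det A,\ t\,\Lambda_-(A)\}.
\]
\end{definition}

Both $\det$ and $\Lambda_-$ are superadditive on nonnegative matrices. Therefore
\begin{equation}\label{eq:super}
D_t(A+B)\ge D_t(A)+D_t(B),\qquad\text{and}\qquad D_t(A)=\det A\ \text{ if }\Lambda_+(A)\le t .
\end{equation}

We use the following existence result for the periodic Monge--Amp\`ere equation.

\begin{theorem}[\cite{Li}, see also \cite{CaLi}]\label{thm:MA}
Let $f\in C^\infty(\T)$ be positive, and let $A$ be symmetric and positive definite with $\det A=\av f$. Then there is $\chi\in C^\infty(\T)$ with $A+\nabla^2\chi>0$ and $\det(A+\nabla^2\chi)=f$.
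\end{theorem}

The field $\cof(A+\nabla^2\chi)$ is a nonnegative divergence-free stress, but we have no useful bound on its size. We cut it off with an envelope of Lasry--Lions type \cite{LaLi}.

\begin{lemma}[Bounded test stresses]\label{lem:stress}
Let $f$ and $A$ be as in Theorem~\ref{thm:MA}, and let $t>\Lambda_+(A)$. Then there is a symmetric divergence-free field $\sigma$ on $\T$ with $0\le\sigma\le tI$ and $\av\sigma=\cof A$, such that at almost every point
\[
\det\sigma=f\qquad\text{or}\qquad\Lambda_+(\sigma)=t .
\]
\end{lemma}

\begin{proof}
Let $\psi:=\frac12x\cdot Ax+\chi$, which is convex on $\R^2$. Let $g:=\frac t2|x|^2-\psi$, which grows quadratically. Denote by $g^{**}$ its convex envelope and put $\tilde\psi:=\frac t2|x|^2-g^{**}$. By Carath\'eodory's theorem,
\[
\tilde\psi(x)=\max\Big\{\sum_{i=1}^3\theta_i\big(\psi(x+z_i)-\tfrac t2|z_i|^2\big):\ \theta_i\ge0,\ \sum_i\theta_i=1,\ \sum_i\theta_iz_i=0\Big\}.
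\]
This formula shows that $\tilde\psi$ is a supremum of convex functions, and that $\tilde\psi-\frac12x\cdot Ax$ is periodic. Since $\frac t2|x|^2-\tilde\psi$ is convex as well, $\tilde\psi$ is of class $C^{1,1}$ and $0\le\nabla^2\tilde\psi\le tI$.

On $\{\tilde\psi=\psi\}$ we have $\nabla^2\tilde\psi=\nabla^2\psi$ almost everywhere. Every other point lies in the interior of a segment on which $g^{**}$ is affine, so there $\Lambda_+(\nabla^2\tilde\psi)=t$ almost everywhere. The field $\sigma:=\cof\nabla^2\tilde\psi$ is divergence-free and has the same eigenvalues as $\nabla^2\tilde\psi$. It has all the stated properties.
\end{proof}

The next inequality is classical; cf.\ \cite{LiVi}.

\begin{lemma}[Bending of a nonnegative function]\label{lem:LV}
If $w\in H^2(\T)$ and $w\ge0$, then
\[
\av{w_{,2}^4\,w^{-2}\,\one_{\{w>0\}}}\le9\av{w_{,22}^2}.
\]
\end{lemma}

\begin{proof}
Let $v:=w+\delta$ with $\delta>0$. Integration by parts in $x_2$ gives
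\[
\av{v_{,2}^4v^{-2}}=3\av{v_{,2}^2v^{-1}v_{,22}}\le3\av{v_{,2}^4v^{-2}}^{1/2}\av{v_{,22}^2}^{1/2}.
\]
We divide by the first factor on the right and let $\delta\searrow0$.
\end{proof}

\section{Lower bound}\label{sec:lb}

In this section we prove part $a)$ of Theorem~\ref{thm:main}.

\begin{prop}[Lower bound]\label{prop:lb}
Every admissible pair satisfies
\[
E_h(u,w)\gtrsim\min\{\lambda^2,h\lambda L^{-1/2}\}.
\]
\end{prop}

The first lemma uses only the linear constraint and the sign of the quadratic variable.

\begin{lemma}[Truncated determinant inequality]\label{lem:det}
Let $S$ be a constant symmetric positive definite matrix, let $v\in W^{1,1}(\T;\R^2)$, and let $F$ be a symmetric matrix field in $L^1(\T)$. If $N:=S+e(v)+F\ge0$ almost everywhere, then for every $t>0$
\[
\av{D_t(N)}\le\det S+3t\av{|F|}.
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved by mollification and by adding $\delta I$ to $S$. By Fatou's lemma we may therefore assume that all fields are smooth and that $N>0$. Fix a smooth $f$ with $0<f\le D_t(N)$, and put $\tau:=(\av f/\det S)^{1/2}$.

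There is a symmetric divergence-free field $\sigma$ with $0\le\sigma\le2tI$ and $\av\sigma=\tau'\cof S$ for some $\tau'\le\tau$, such that at almost every point $\det\sigma=f$ or $\Lambda_+(\sigma)=2t$. Indeed, if $\tau\Lambda_+(S)<2t$, we apply Lemma~\ref{lem:stress} to $A=\tau S$. Otherwise we take the constant field $\sigma=\tau'\cof S$ with $\tau'=2t/\Lambda_+(S)$.

Since $\det N\ge f$ and $t\Lambda_-(N)\ge f$, \eqref{eq:matrix} gives $\sigma:N\ge2f$ almost everywhere. Moreover $\av{\sigma:e(v)}=0$ and $|\sigma|\le3t$. Hence
\[
2\av f\le\av{\sigma:N}\le2\tau\det S+3t\av{|F|}\le\av f+\det S+3t\av{|F|}.
\]
We conclude by letting $f$ increase to the continuous function $D_t(N)$.
\end{proof}

We state the second lemma in a form which also covers the nonlinear model.

\begin{lemma}[Cost of storing length]\label{lem:cost}
Let $c_0>0$, let $n\ge1$ be an integer, and let $0<E\le\lambda^2/64$. Let $u\in H^1(\T;\R^2)$, let $0\le w\in H^2(\T)$, and let $\eps$ be a symmetric matrix field with $\av{|\eps|^2}\le E$. Assume that $M:=\lambda\,e_2\otimes e_2-e(u)+\eps$ satisfies
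\begin{equation}\label{eq:hyp}
M\ge\tfrac12\nabla w\otimes\nabla w+c_0\,w\,e_1\otimes e_1,\qquad \av{w_{,2}^2\,\one_{\{M_{22}\le4^{n-1}\lambda\}}}\ge\frac\lambda2 .
\end{equation}
Then $c_0^2\lambda^2\lesssim nE\av{w_{,22}^2}$.
\end{lemma}

\begin{proof}
\textit{Step 1:} we show that for $s>0$ and $t\ge2s$
\begin{equation}\label{eq:level}
\av{D_t(M)}\le2s\lambda+3t\av{|\eps|\one_{\{|\eps|>s/2\}}}.
\end{equation}
Write $\eps=\eps'+\eps''$ with $\eps':=\eps\one_{\{|\eps|\le s/2\}}$. Then $0\le sI-\eps'\le tI$, and
\[
N:=M+(sI-\eps')=\diag(s,s+\lambda)-e(u)+\eps''
\]
is nonnegative. By \eqref{eq:super},
\[
D_t(N)\ge D_t(M)+\det(sI-\eps')\ge D_t(M)+s^2-2s|\eps| .
\]
On the other hand, Lemma~\ref{lem:det} gives $\av{D_t(N)}\le s^2+s\lambda+3t\av{|\eps''|}$. The terms $s^2$ cancel. Since $\av{|\eps|}\le\lambda/8$, we obtain \eqref{eq:level}.

\medskip\noindent
\textit{Step 2:} we sum over the levels. For $j=1,\dots,n$ let $t_j:=4^j\lambda$ and $s_j:=2^j\sqrt{E/n}$, so that $t_j\ge2s_j$. Summing a geometric series, we find
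\[
\sum_j2^j\one_{\{|\eps|>s_j/2\}}\le4|\eps|\sqrt{n/E}.
\]
Hence \eqref{eq:level} yields
\begin{equation}\label{eq:sum}
\sum_{j=1}^nt_j^{-1/2}\av{D_{t_j}(M)}\le2\sqrt{n\lambda E}+12\sqrt{n\lambda/E}\,\av{|\eps|^2}\le14\sqrt{n\lambda E}.
\end{equation}

\medskip\noindent
\textit{Step 3:} we return to $w$. Let
\[
G:=\big\{M_{22}\le4^{n-1}\lambda,\ \ w_{,2}^2\ge\lambda/8,\ \ w_{,2}^2\ge M_{11}\big\}.
\]
Since $M_{11}\ge0$ and $\av{M_{11}}=\av{\eps_{11}}\le\lambda/8$, \eqref{eq:hyp} gives $\av{w_{,2}^2\one_G}\ge\lambda/4$.

On $G$ we have $w_{,2}^2\le2M_{22}$. Thus $\lambda\le16M_{22}$ and $\tr M\le3M_{22}\le t_n$. At a point of $G$, let $j\ge1$ be the first index with $t_j\ge\tr M$. Then $t_j\le4\max\{\lambda,\tr M\}\le64M_{22}$. Since $M-c_0w\,e_1\otimes e_1\ge0$, we also have
\[
D_{t_j}(M)=\det M\ge c_0wM_{22}.
\]
Therefore $t_j^{-1/2}D_{t_j}(M)\gtrsim c_0w|w_{,2}|$, and \eqref{eq:sum} implies
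\[
c_0\av{w|w_{,2}|\one_G}\lesssim\sqrt{n\lambda E}.
\]
As $w_{,2}=0$ almost everywhere on $\{w=0\}$, we have $w>0$ almost everywhere on $G$. H\"older's inequality and Lemma~\ref{lem:LV} now give
\[
\frac\lambda4\le\av{w|w_{,2}|\one_G}^{2/3}\av{w_{,2}^4w^{-2}\one_G}^{1/3}\lesssim\big(c_0^{-2}n\lambda E\av{w_{,22}^2}\big)^{1/3},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Let $E>0$ be any upper bound for $E_h(u,w)$. Since $L\ge\log2$, we may assume $E\le\min\{\lambda^2/64,h\lambda\}$. By \eqref{eq:strain}, the first condition in \eqref{eq:hyp} holds with $c_0=1$. Moreover $M_{22}=\frac12w_{,2}^2$ and
\[
\av{w_{,2}^2}=2\lambda+2\av{\eps_{22}}\in[\lambda,3\lambda].
\]
So the second condition holds if $4^{n-1}\lambda\ge m^2$.

It also holds if $4^n\ge C/h$. Indeed, Ladyzhenskaya's inequality for the mean-zero function $w_{,2}$ gives
\[
\av{w_{,2}^4}\lesssim\av{w_{,2}^2}\av{|\nabla w_{,2}|^2}\lesssim\lambda E/h^2\le\lambda^2/h,
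\]
and therefore
\[
\av{w_{,2}^2\one_{\{M_{22}>4^{n-1}\lambda\}}}\lesssim\frac{\av{w_{,2}^4}}{4^n\lambda}\lesssim\frac\lambda{4^nh}.
\]
We can thus apply Lemma~\ref{lem:cost} with some $n\lesssim L$. It gives $\lambda^2\lesssim LE^2/h^2$.
\end{proof}

\section{Upper bound}\label{sec:ub}

In this section we prove part $b)$ of Theorem~\ref{thm:main}.

\begin{prop}[Upper bound]\label{prop:ub}
For every $\gamma\in(0,\frac14)$ there is a pair $(u,w)$, admissible for $m=2$, with
\[
E_h(u,w)\lesssim_\gamma\min\{\lambda^2,h\lambda|\log\lambda|^{-\gamma}\}.
\]
\end{prop}

The construction has a slow variable $X\in\T^2$ and a fast variable $y\in\R^2$. We begin with the fast one. For a periodic function $F$, let $\partial_i^{-1}F$ be the primitive in $y_i$ of $F$ minus its $y_i$-average, normalized to have zero $y_i$-average.

\begin{definition}[Profiles]
A \emph{profile} is a function $W\in W^{3,\infty}(\R^2)$, periodic in both variables and even in $y_2$, for which the stored length
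\[
\cL[W]:=\av{\tfrac12W_{,2}^2}_2
\]
does not depend on $y_1$. Its \emph{hoop strain} is
\begin{equation}\label{eq:hoop}
\cH[W]:=\av{W+\tfrac12W_{,1}^2}+\partial_2^{-2}\big(W_{,22}-\det\nabla^2W\big).
\end{equation}
\end{definition}

As in \cite{BM}, two of the three strain components can be prescribed by integration.

\begin{lemma}[In-plane displacement]\label{lem:inplane}
Let $W$ be a profile, and define $U=U[W]$ by
\[
U_2:=-\partial_2^{-1}\big(\tfrac12W_{,2}^2\big),\qquad U_1:=-\partial_2^{-1}\big(U_{2,1}+W_{,1}W_{,2}\big)-\partial_1^{-1}\av{W+\tfrac12W_{,1}^2}_2 .
\]
Then $U$ is periodic and Lipschitz, $U_2$ is odd in $y_2$, and
\begin{equation}\label{eq:cellstrain}
e(U)+\tfrac12\nabla W\otimes\nabla W+W e_1\otimes e_1=\diag\big(\cH[W],\cL[W]\big).
\end{equation}
\end{lemma}

\begin{proof}
Call $A$ the left-hand side of \eqref{eq:cellstrain}. By definition $A_{22}=\cL[W]$. The functions $U_2$ and $U_{2,1}+W_{,1}W_{,2}$ are odd in $y_2$. So the latter has zero $y_2$-average, and $A_{12}=0$. The last term in $U_1$ gives $\av{A_{11}}_2=\av{W+\frac12W_{,1}^2}$. Finally,
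\[
A_{11,22}=A_{11,22}-2A_{12,12}+A_{22,11}=W_{,22}-\det\nabla^2W .
\]
The last two facts give $A_{11}=\cH[W]$.
\end{proof}

\begin{lemma}[Smoothed Yoshimura pattern]\label{lem:cell}
There is an absolute constant $d_*\ge1$ with the following property. For each $r\in(0,1]$ there is a profile $Y\ge0$, $2\pi$-periodic in both variables, such that $\nu:=\cL[Y]\sim1$ and
\[
\av{|\cH[Y]-\nu d_*|^2}\lesssim r^2,\qquad\av{|\nabla^2Y|^2}\lesssim r^{-1},\qquad\|Y\|_{W^{3,\infty}}\lesssim r^{-2}.
\]
\end{lemma}

\begin{proof}
Let
\[
\alpha(s):=\frac1{1+s^2},\qquad\beta(s):=\frac{\alpha(s)^2}{\alpha(2s)}=4\alpha(s)-3\alpha(s)^2,
\]
and
\[
P(s):=\sum_{j\in\Z}\alpha(rj)e^{ijs},\qquad Q(s):=\sum_{j\in\Z}\beta(rj)e^{ijs}.
\]
The function $P$ is the periodization of the exponential kernel $\frac\pi re^{-|s|/r}$. Moreover $Q=4P-3P*P$, where the convolution is taken with respect to the normalized measure. So both have $W^{1,\infty}$ norm at most $Cr^{-2}$, and $\av{P^2+Q^2}\lesssim r^{-1}$. Let $p,q$ be the even periodic functions of mean zero with $p''=P-1$ and $q''=Q-1$. We define
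\[
Y(y):=-\tfrac12p(y_2+y_1)-\tfrac12p(y_2-y_1)+\tfrac14q(2y_2)+c_r ,
\]
with a constant $c_r$ to be chosen below. This function is even in $y_2$ and satisfies the last two estimates, provided $c_r\lesssim1$.

\medskip\noindent
\textit{Step 1:} we compute the right-hand side of \eqref{eq:hoop}. With $P_\pm:=P(y_2\pm y_1)$ and $Q_0:=Q(2y_2)$ we have
\[
Y_{,11}=1-\tfrac12(P_++P_-),\quad Y_{,22}=Q_0-\tfrac12(P_++P_-),\quad Y_{,12}=-\tfrac12(P_+-P_-).
\]
Consequently
\begin{equation}\label{eq:gauss}
\begin{split}
Y_{,22}-\det\nabla^2Y&=\tfrac12Q_0(P_++P_-)-P_+P_-\\
&=\sum_{j,l\in\Z}K(rj,rl)\,e^{i(j+l)y_2+i(j-l)y_1},
\end{split}
\end{equation}
where
\[
K(s,t):=\tfrac12\alpha(s-t)\big(\beta(s)+\beta(t)\big)-\alpha(s)\alpha(t).
\]
The choice of $\beta$ gives $K(s,-s)=0$. Since $K(-t,-s)=K(s,t)$, the function $K$ is even in $s+t$ when $s-t$ is fixed. We have $|\alpha'|+|\alpha''|\lesssim\alpha$ and $\alpha(s)\alpha(t)\lesssim\alpha(s-t)$. Thus $K$ and its second derivative in the direction $(1,1)$ are bounded by $C\alpha(s-t)$. By Taylor's formula,
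\begin{equation}\label{eq:K}
|K(s,t)|\lesssim\min\{1,(s+t)^2\}\,\alpha(s-t)\lesssim(s+t)^2\alpha(s+t)\alpha(s-t).
\end{equation}

\medskip\noindent
\textit{Step 2:} we show that $Y$ is a profile. The terms with $j+l=0$ in \eqref{eq:gauss} vanish. Hence
\[
\frac{d^2}{dy_1^2}\av{\tfrac12Y_{,2}^2}_2=-\av{\det\nabla^2Y}_2=0 .
\]
So this periodic function is a constant $\nu$. By orthogonality, $\nu=\frac14\av{(p')^2}+\frac18\av{(q')^2}\sim1$.

\medskip\noindent
\textit{Step 3:} we estimate the hoop strain. The Fourier series show that $|Y-c_r|\lesssim1$ and $\av{Y_{,1}^2}\lesssim1$. We choose $c_r:=\nu d_*-\frac12\av{Y_{,1}^2}$, where $d_*$ is an absolute constant so large that $Y\ge0$. The first term in \eqref{eq:hoop} then equals $\nu d_*$. By Parseval's identity and \eqref{eq:K},
\[
\av{|\cH[Y]-\nu d_*|^2}=\sum_{j+l\ne0}\frac{K(rj,rl)^2}{(j+l)^4}\lesssim r^4\Big(\sum_{j\in\Z}\alpha(rj)^2\Big)^2\lesssim r^2 .\qedhere
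\]
\end{proof}

The rescaled profiles $Y_j(y):=4^jY(2^{-j}y_1,y_2)$ satisfy
\begin{equation}\label{eq:rescale}
\cL[Y_j]=16^j\nu,\qquad\cH[Y_j](y)=4^j\,\cH[Y](2^{-j}y_1,y_2).
\end{equation}
In units of $\nu$, the profile $Y_j$ stores the axial length $16^j$ and needs the spare hoop length $4^jd_*$.

We turn to the slow variable. A displacement $(\varphi_{,1},-\varphi_{,2})$ has no shear. It asks the wrinkles to store the axial length $b=1+\varphi_{,22}$, and it offers them the hoop length $-\varphi_{,11}$. The function $b$ is the quadratic variable, and the only condition on it that is not linear is $b\ge0$. In the next lemma $d$ is the offered hoop length, up to a small shift.

\begin{lemma}[Distribution of the quadratic variable]\label{lem:design}
Let $\mu>0$ be small. There exist an integer $1\le n\lesssim\mu^{-1}|\log\mu|$, a function $\varphi\in W^{2,\infty}(\T^2)$, and disjoint sets $T_0,\dots,T_{n-1}\subset\T^2$, each a union of disjoint rectangles with sides at least $\mu^{10n}$, with the following properties. Put
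\[
b:=1+\varphi_{,22},\qquad d:=-\mu-\varphi_{,11},\qquad T_*:=\T^2\setminus\textstyle\bigcup_jT_j .
\]
\begin{enumerate}[label=$(\roman*)$]
\item $b\ge0$ and $|\nabla^2\varphi|\lesssim16^n$;
\item $(b,d)=(16^j,4^jd_*)$ on $T_j$;
\item $\sum_j|T_j|\lesssim\mu$ and $\sum_j16^j|T_j|\le1$;
\item $\int_{T_*}(b+d^2)\,dX\lesssim\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1:} we describe a single splitting on the unit square. Let $\{i,i'\}=\{1,2\}$, let $a_-<0<a_+$ be bounded by an absolute constant, and put $\theta:=-a_-/(a_+-a_-)$. Let $g$ be the $1$-periodic $C^{1,1}$ function with $g(0)=g'(0)=0$ such that $g''=a_+$ within distance $\theta/2$ of $\Z$, and $g''=a_-$ elsewhere. Let $\zeta\in C_c^\infty((0,1);[0,1])$ equal $1$ on $[\mu^2,1-\mu^2]$, with $|\zeta'|^2+|\zeta''|\lesssim\mu^{-4}$. With $k:=\lceil\mu^{-3}\rceil$, consider
\[
\xi(X):=k^{-2}g(kX_i)\,\zeta(X_{i'}).
\]
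This function and its gradient vanish on the boundary of the square, and
\[
a_-\le\xi_{,ii}\le a_+,\qquad|\xi_{,i'i'}|\lesssim\mu^2,\qquad|\xi_{,12}|\lesssim\mu .
\]
In the strip $\{\mu^2<X_{i'}<1-\mu^2\}$ we have $\xi_{,i'i'}=0$. There $\xi_{,ii}$ equals $a_+$ and $a_-$ on unions of rectangles of relative measure $\theta$ and $1-\theta$.

\medskip\noindent
\textit{Step 2:} we construct a building block $\psi$ on the unit square. We call $(1+\psi_{,22},-\mu-\psi_{,11})$ its \emph{state}. The state of $\psi=0$ is $(1,-\mu)$.

First subtract the function of Step 1 with $i=1$, $a_+=d_*+\mu$ and $a_-=-3\mu$. From now on $\theta=3\mu/(d_*+4\mu)\sim\mu$ denotes the corresponding fraction. The state becomes $(1,d_*)$ on a union $T$ of rectangles with sides $\gtrsim\mu^4$, and $|T|\le\theta$. It becomes $(1,-4\mu)$ on rectangles with sides $\gtrsim\mu^3$ and total measure at most $1-\theta$.

Next fill the latter rectangles with squares of side $\mu^5$, up to a fraction $C\mu^2$. In each square add a copy of the function of Step 1 with $i=2$, $a_+=15$ and $a_-=-1$, dilated so as to preserve second derivatives. Outside the cut-off layers, the state becomes $(0,-4\mu)$ or $(16,-4\mu)$. The second value is taken on rectangles with sides $\gtrsim\mu^8$, which occupy at most $1/16$ of each square.

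Finally fill these last rectangles, up to a fraction $C\mu^2$, with rectangles of size $2l\times l$, where $l:=\mu^{10}$. Call their union $V$.

The resulting function $\psi$ has bounded second derivatives, and the first component of its state is nonnegative. The state is $(1,d_*)$ on $T$ and $(16,-4\mu)$ on $V$, and
\[
|T|\le\theta,\qquad16|V|\le1-\theta .
\]
Outside $T\cup V$ the state is $(0,-4\mu)$, except on a set of measure $\lesssim\mu^2$.

\medskip\noindent
\textit{Step 3:} we iterate. We start from $\varphi=0$ on the unit square. Suppose that $(b,d)=(16^j,-4^j\mu)$ on a rectangle $X^0+(0,2^jl^j)\times(0,l^j)$. On it we add to $\varphi$ the function
\[
16^jl^{2j}\,\psi\Big(\frac{X_1-X^0_1}{2^jl^j},\frac{X_2-X_2^0}{l^j}\Big).
\]
Then $(b,d)$ becomes the state of $\psi$, with its components multiplied by $16^j$ and $4^j$. The copies of $T$ make up $T_j$. The copies of $V$ consist of rectangles which satisfy the same assumption with $j+1$ in place of $j$. We stop after $n:=\lceil\theta^{-1}|\log\mu|\rceil$ generations.

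Properties $(i)$ and $(ii)$ and the bound on the sides follow from the construction. The rectangles of generation $j$ have total measure $|V|^j\le16^{-j}(1-\theta)^j$. Hence $16^j|T_j|\le\theta(1-\theta)^j$, which gives $(iii)$. For $(iv)$ we add the contributions of all generations and of the last copies of $V$:
\[
\int_{T_*}(b+d^2)\,dX\lesssim\mu^2\sum_{j<n}(1-\theta)^j+(1-\theta)^n\lesssim\mu .\qedhere
\]
\end{proof}

From now on $r:=\mu^{1/2}$ and $R:=\mu^{-n}$. Quantities such as $16^n$, $r^{-2}$ and the number of rectangles are then at most $R^C$.

\begin{lemma}[Construction of the wrinkles]\label{lem:roots}
Let $\mu>0$ be small. There exist $\delta\in(0,1)$, $\varphi^\delta\in C^\infty(\T^2)$ and a function $\cW(X,y)\ge0$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item $\cW$ is a finite sum of products of smooth functions of $X\in\T^2$ and $W^{3,\infty}$ functions of $y$. It has period $2^{n+1}\pi$ in $y_1$ and in $y_2$.
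\item The derivatives of $\cW$ of order at most three in each of $X$ and $y$ are bounded by $R^C$. So are $\nabla^2\varphi^\delta$ and $\nabla^3\varphi^\delta$.
\item Each $\cW(X,\cdot)$ is a profile, and $\cL[\cW(X,\cdot)]=\nu\big(1+\delta+\varphi^\delta_{,22}(X)\big)$.
\item Let $\Sigma(X,y):=\nu\varphi^\delta_{,11}(X)+\cH[\cW(X,\cdot)](y)$. With averages taken in both $X$ and $y$,
\[
\av{\Sigma^2}\lesssim\mu,\qquad\av{(\partial_{y_2}^2\cW)^2}\lesssim\mu^{-1/2},\qquad\av{(\partial_{y_1}^2\cW)^2}\lesssim\mu^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta:=R^{-C_1}$, with an absolute constant $C_1$ to be fixed below. Let $\varphi^\delta,b^\delta,d^\delta$ be the mollifications of the functions of Lemma~\ref{lem:design} by a standard kernel supported in the ball of radius $\delta$. Then $b^\delta=1+\varphi^\delta_{,22}\ge0$ and $d^\delta=-\mu-\varphi^\delta_{,11}$.

Let $\Gamma$ be the $3\delta$-neighborhood of the boundaries of the rectangles which form the sets $T_j$. Choose smooth functions $0\le\chi_j\le1$ with $|\nabla^k\chi_j|\lesssim\delta^{-k}$ for $k\le3$. We require that $\chi_j=1$ on $T_j\setminus\Gamma$, and that $\chi_j$ is supported in $T_j$ at distance more than $\delta$ from these boundaries. Since $b^\delta=16^j$ on the support of $\chi_j$, we may define
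\[
B:=\Big(\delta+b^\delta-\sum_j16^j\chi_j^2\Big)^{1/2}\ge\sqrt\delta ,
\]
and
\[
\cW(X,y):=\sum_{j=0}^{n-1}\chi_j(X)Y_j(y)+4\sqrt\nu\,B(X)\Big(1+\cos\frac{y_2}2\Big).
\]
Properties $(i)$ and $(ii)$ are clear. The $\chi_j$ have disjoint supports, and each $Y_j$ contains only integer frequencies in $y_2$. So the stored lengths add up, and by \eqref{eq:rescale}
\[
\av{\tfrac12(\partial_{y_2}\cW)^2}_2=\nu\Big(\sum_j16^j\chi_j^2+B^2\Big)=\nu(\delta+b^\delta).
\]
This is $(iii)$.

To prove $(iv)$ we distinguish three regions. The integrands contain no $X$-derivatives of $\chi_j$ or $B$. Hence in the rest of this proof the exponents in $R^C$ do not depend on $C_1$.

On $\Gamma$ the integrands are at most $R^C$, and $|\Gamma|\le R^C\delta$.

On $T_j\setminus\Gamma$ we have $B=\sqrt\delta$ and $\varphi^\delta_{,11}=-\mu-4^jd_*$. By \eqref{eq:hoop} and \eqref{eq:rescale},
\[
\Sigma=4^j\big(\cH[Y]-\nu d_*\big)(2^{-j}y_1,y_2)-\nu\mu+O(R^C\sqrt\delta).
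\]
By Lemma~\ref{lem:cell}, the three $y$-averages are bounded by constant multiples of $16^jr^2+\mu^2$, $16^jr^{-1}$ and $r^{-1}$, up to errors $R^C\delta$. Lemma~\ref{lem:design}$(iii)$ then bounds the contributions of these regions by $C\mu$, $C\mu^{-1/2}$ and $C\mu^{1/2}$, up to the same errors.

On $T_*\setminus\Gamma$ the profile depends only on $y_2$, so $\cH[\cW]=\cW$. All three integrands are therefore at most $C(\mu^2+\delta+b^\delta+(d^\delta)^2)$. The $\delta$-neighborhood of this region lies in $T_*$. By Jensen's inequality and Lemma~\ref{lem:design}$(iv)$, it contributes at most $C(\mu+\delta)$.

It remains to fix $C_1$ so large that all the errors $R^C\delta$ are at most $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
\textit{Step 1:} we dispose of the simple cases. The pair $(0,0)$ has energy $\lambda^2$. With $k:=\lceil h^{-1/2}\rceil$, the axisymmetric pair
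\[
w=\frac{\sqrt\lambda}{\pi k}(1+\cos2\pi kx_2),\qquad u_1=0,\qquad u_2=\int_0^{x_2}\big(\lambda-\tfrac12w_{,2}^2\big)
\]
is admissible and has energy $\lesssim h\lambda$. So we may assume that $\lambda$ is smaller than a threshold depending on $\gamma$.

Put $\mu:=|\log\lambda|^{-4\gamma}$. Since $4\gamma<1$, we have $\log R\lesssim\mu^{-1}|\log\mu|^2=o(|\log\lambda|)$. For small $\lambda$, each of the finitely many powers $R^C$ below thus satisfies
\begin{equation}\label{eq:small}
R^C\lambda^{1/4}\le\mu .
\end{equation}
Our aim is a pair with energy $\lesssim h\lambda\mu^{1/4}$. We may assume $h\mu^{1/4}\le\lambda$, since otherwise $(0,0)$ will do. Then
\begin{equation}\label{eq:ell}
\ell^2:=h\mu^{-3/4}\le\lambda/\mu .
\end{equation}

\medskip\noindent
\textit{Step 2:} we define two-scale fields on $\T^2$. Let $\cU(X,\cdot):=U[\cW(X,\cdot)]$ be given by Lemma~\ref{lem:inplane}. The function $\partial_{X_2}\cU_2+\partial_{y_2}\cW\,\partial_{X_2}\cW$ is odd in $y_2$. Hence
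\[
\cV:=-\partial_2^{-1}\big(\partial_{X_2}\cU_2+\partial_{y_2}\cW\,\partial_{X_2}\cW\big)
\]
has minus this function as its $y_2$-derivative. Both $\cU$ and $\cV$ are finite sums of products of smooth functions of $X$ and Lipschitz functions of $y$. They and their first derivatives are bounded by $R^C$.

Let $\omega$ be a positive multiple of $2^{n+1}\pi$. Evaluating at $y=\omega X$, we set
\[
\hat w:=\cW,\qquad\hat u_1:=\nu\omega\varphi^\delta_{,1}+\cU_1,\qquad\hat u_2:=-\nu\omega\varphi^\delta_{,2}+\cU_2+\omega^{-1}\cV .
\]
These are functions on $\T^2$. Let $\hat\partial_i$ be $\omega^{-1}$ times the total derivative in $X_i$, so that $\hat\partial_i=\partial_{y_i}+\omega^{-1}\partial_{X_i}$. From \eqref{eq:cellstrain} and Lemma~\ref{lem:roots}$(iii)$ we obtain
\begin{equation}\label{eq:twoscale}
\begin{split}
\hat\partial_1\hat u_1+\tfrac12(\hat\partial_1\hat w)^2+\hat w&=\Sigma(X,\omega X)+O(R^C\omega^{-1}),\\
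\hat\partial_2\hat u_1+\hat\partial_1\hat u_2+\hat\partial_1\hat w\,\hat\partial_2\hat w&=O(R^C\omega^{-1}),\\
\hat\partial_2\hat u_2+\tfrac12(\hat\partial_2\hat w)^2&=\nu(1+\delta)+O(R^C\omega^{-2}).
\end{split}
\end{equation}
In the last line, the terms of order $\omega^{-1}$ cancel by the choice of $\cV$.

\medskip\noindent
\textit{Step 3:} we choose the parameters. Let $\lambda':=\lambda/(\nu(1+\delta))\sim\lambda$ and $k_1:=\lceil\lambda^{-1/4}\rceil$. Let $\omega$ be the least multiple of $2^{n+1}\pi$ with $\omega k_1\ge(\lambda\ell^2)^{-1/4}$. Put
\[
\kappa_1:=\frac{\omega k_1}{2\pi},\qquad k_2:=\Big\lceil\frac{\sqrt{\lambda'}\kappa_1^2}\omega\Big\rceil,\qquad\kappa_2:=\omega k_2,\qquad a:=\frac{\sqrt{\lambda'}}{\kappa_2}.
\]
By \eqref{eq:ell} we have $(\lambda\ell^2)^{-1/4}/k_1\gtrsim(\mu/\lambda)^{1/4}$, which exceeds $2^{n+1}\pi$ by \eqref{eq:small}. Hence $\kappa_1\sim(\lambda\ell^2)^{-1/4}$. The number inside the ceiling in $k_2$ is then comparable to $k_1(\lambda/\ell^2)^{1/4}\gtrsim(\mu/\lambda)^{1/4}$. It follows that
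\begin{equation}\label{eq:param}
\begin{gathered}
\kappa_2\sim\ell^{-1},\qquad a\sim\sqrt\lambda\,\ell,\qquad\frac{\kappa_1^4}{\kappa_2^4}\sim\frac{\ell^2}\lambda\le\frac1\mu,\\
0\le1-a\kappa_1^2\le\frac1{k_2},\qquad\frac1\omega+\frac1{k_2}\lesssim\Big(\frac\lambda\mu\Big)^{1/4}.
\end{gathered}
\end{equation}
With $X(x):=(k_1x_1/2\pi,\,k_2x_2)$ we finally define
\[
w(x):=a\,\hat w(X(x)),\qquad u_i(x):=a^2\kappa_i\,\hat u_i(X(x)).
\]
The map $X\colon\T\to\T^2$ preserves averages, and $\partial_{x_i}=\kappa_i\hat\partial_i$. We have $w\ge0$, $|\nabla w|\le R^C\sqrt\lambda$ and $|\nabla u|\le R^C\lambda$. By \eqref{eq:small} the pair is admissible for $m=2$.

\medskip\noindent
\textit{Step 4:} we estimate the membrane energy. We use \eqref{eq:twoscale} and \eqref{eq:param}, together with $a^2\kappa_2^2\nu(1+\delta)=\lambda$ and $\omega^{-2}\sim ak_1^2$. This gives
\begin{align*}
\eps_{11}&=a^2\kappa_1^2\big(\Sigma+O(R^C\omega^{-1})\big)+a(1-a\kappa_1^2)\hat w=a\big(a\kappa_1^2\,\Sigma+O(R^C\lambda^{1/4})\big),\\
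|\eps_{12}|&\le R^Ca^2\kappa_1\kappa_2\,\omega^{-1}\le R^Ca\sqrt\lambda\,k_1\le aR^C\lambda^{1/4},\\
|\eps_{22}|&\le R^C\lambda\,\omega^{-2}\le R^Ca\lambda k_1^2\le aR^C\lambda^{1/2}.
\end{align*}
Let $F(X,y)$ have period $2^{n+1}\pi$ in $y_1$ and $y_2$, and be $R^C$-Lipschitz in $X$. Freezing $X$ on each period cell, we see that
\begin{equation}\label{eq:avg}
\Big|\int_{\T^2}F(X,\omega X)\,dX-\av F\Big|\le R^C\omega^{-1}.
\end{equation}
We apply this to $F=\Sigma^2$. By Lemma~\ref{lem:roots}$(iv)$ and \eqref{eq:small},
\[
\av{|\eps|^2}\lesssim a^2\mu\sim\lambda\ell^2\mu .
\]

\medskip\noindent
\textit{Step 5:} we estimate the bending energy. By periodicity $\av{|\nabla^2w|^2}\le2\av{w_{,11}^2+w_{,22}^2}$. Moreover
\[
w_{,ii}=a\kappa_i^2\big(\partial_{y_i}^2\cW+O(R^C\omega^{-1})\big).
\]
Hence \eqref{eq:avg}, Lemma~\ref{lem:roots}$(iv)$ and \eqref{eq:param} give
\[
\av{|\nabla^2w|^2}\lesssim a^2\big(\kappa_1^4\mu^{1/2}+\kappa_2^4\mu^{-1/2}\big)\lesssim\lambda\ell^{-2}\mu^{-1/2}.
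\]

\medskip\noindent
\textit{Conclusion.} By Steps 4 and 5 and the definition of $\ell$,
\[
E_h(u,w)\lesssim\lambda\ell^2\mu+h^2\lambda\ell^{-2}\mu^{-1/2}=2h\lambda\mu^{1/4}=2h\lambda|\log\lambda|^{-\gamma}.\qedhere
\]
\end{proof}

\section{The geometrically nonlinear model}\label{sec:nl}

The lower bound in \eqref{eq:known} was also proved in \cite{To18} for a geometrically nonlinear energy. In this section we show that our lower bound carries over as well.

Fix $m\in[1,\infty)$. We consider deformations $\Phi=(\rho\cos\Theta,\rho\sin\Theta,Z)$ such that $\rho$, $\Theta-x_1$ and $Z-(1-\lambda)x_2$ belong to $H^2(\T)$. We require that $\rho\ge1$, that $Z_{,2}\ge0$, and that the first partial derivatives of $\rho$, $\Theta$ and $Z$ are bounded by $m$. Let $\cE^{\rm nl}$ be the infimum over these $\Phi$ of the excess energy
\[
\av{|\nabla\Phi^T\nabla\Phi-I|^2+h^2|\nabla^2\Phi|^2}-h^2 .
\]
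The subtracted term is the bending energy of the undeformed cylinder.

\begin{theorem}[Nonlinear model]
For $h\in(0,\frac12]$ and $\lambda\in(0,\frac14]$ there holds
\[
\min\big\{\lambda^2,\ h\lambda|\log\lambda|^{-1/2}\big\}\lesssim_m\cE^{\rm nl}\lesssim\min\{\lambda^2,h\lambda\}.
\]
\end{theorem}

\begin{proof}
Let $E>0$ be an upper bound for the excess energy of $\Phi$. For the lower bound we may assume $E\le c_m\lambda^2$, with $c_m\le1/64$ small.

\medskip\noindent
\textit{Step 1:} we identify the quadratic variable. Put
\[
w:=\rho-1,\qquad v:=(\Theta-x_1,Z-x_2),\qquad\eps:=\tfrac12(\nabla\Phi^T\nabla\Phi-I).
\]
Wirtinger's inequality gives $\av{|\Phi_{,11}|^2}\ge\av{|\Phi_{,1}|^2}\ge\av{\Theta_{,1}^2}\ge1$. Hence $\av{|\eps|^2+h^2|\Phi_{,22}|^2}\le E$. The field $u:=v+\lambda x_2e_2$ is periodic, and
\[
M:=\lambda\,e_2\otimes e_2-e(u)+\eps=\tfrac12\big(\nabla v^T\nabla v+\nabla w\otimes\nabla w+(\rho^2-1)\nabla\Theta\otimes\nabla\Theta\big).
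\]
For all real $s,t$ we have $s^2+(\rho^2-1)(t+s)^2\ge(1-\rho^{-2})t^2$. Therefore
\[
M\ge\tfrac12\nabla w\otimes\nabla w+\tfrac12(1-\rho^{-2})\,e_1\otimes e_1 .
\]
Since $\av{M_{11}}=\av{\eps_{11}}\le\sqrt E$, it follows that $\min\rho\le2$, and so $\rho\le2+4m$. As $1-\rho^{-2}\ge w/\rho$, the first condition in \eqref{eq:hyp} holds with $c_0\gtrsim_m1$. Moreover $M_{22}\lesssim_m1$, so that $M_{22}\le4^{n-1}\lambda$ for some $n\lesssim_m|\log\lambda|$.

\medskip\noindent
\textit{Step 2:} we show that the length is stored by $w$. We have $\av{|v_{,1}|^2+w_{,1}^2}\le2\av{M_{11}}\le2\sqrt E$. Together with the identity
\[
2\eps_{12}=w_{,1}w_{,2}+\rho^2(1+v_{1,1})\Theta_{,2}+v_{2,1}Z_{,2},
\]
this yields $\av{\Theta_{,2}^2}\lesssim_m\sqrt E$. Since $Z_{,2}\ge0$,
\[
\lambda=\av{1-Z_{,2}}\le\av{(1-Z_{,2}^2)_+}\le\av{w_{,2}^2+\rho^2\Theta_{,2}^2+2|\eps|}.
\]
For $c_m$ small we get $\av{w_{,2}^2}\ge\lambda/2$, which is the second condition in \eqref{eq:hyp}.

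\medskip\noindent
\textit{Step 3:} we conclude the lower bound. The radial component of $\Phi_{,22}$ is $w_{,22}-\rho\Theta_{,2}^2$. Hence $\av{w_{,22}^2}\lesssim_mE/h^2+\sqrt E$, and Lemma~\ref{lem:cost} gives
\[
\lambda^2\lesssim_m|\log\lambda|\,\big(E^2/h^2+E^{3/2}\big).
\]
So either $E\gtrsim_mh\lambda|\log\lambda|^{-1/2}$, or $E\gtrsim_m(\lambda^2/|\log\lambda|)^{2/3}\gtrsim\lambda^2$.

\medskip\noindent
\textit{Step 4:} we prove the upper bound. The unbuckled state has excess energy at most $4\lambda^2$. For $h\le\lambda$ let $k:=\lceil h^{-1/2}\rceil$, and take
\[
\Theta=x_1,\qquad w=\frac A{2\pi k}(1+\cos2\pi kx_2),\qquad Z=\int_0^{x_2}(1-w_{,2}^2)^{1/2}.
\]
We choose $A\ge0$ so that $\av{Z_{,2}}=1-\lambda$. Since $1-\lambda\ge\frac34>\frac2\pi$, this is possible with $A$ bounded away from $1$, and $A^2\le4\lambda$. The only nonzero strain is $2\eps_{11}=2w+w^2$. Moreover $|\nabla^2\Phi|^2=\rho^2+2w_{,2}^2+w_{,22}^2+Z_{,22}^2$. The excess energy is therefore at most
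\[
C\big(\lambda k^{-2}+h^2\sqrt\lambda\,k^{-1}+h^2\lambda k^2\big)\lesssim h\lambda .\qedhere
\]
\end{proof}

\end{document}
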